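\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Fu}{\mathcal{H}}
\newcommand{\Ze}{\mathcal{Z}}
\newcommand{\ia}{\mathfrak{a}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dlog}{dlog}

\title[Double scaling hexagon functions]{Counting double scaling hexagon functions via a pentagon algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chestnov and Papathanasiou defined a space of polylogarithms for the six-particle amplitude of planar $\mathcal N=4$ super Yang--Mills theory in the double scaling limit, and computed its dimension up to weight $13$. We determine this dimension in all weights. Firstly, we prove that there are exactly $2^n+F_{n+2}-n-1$ independent symbols of weight $n$, where $F_n$ is the $n$th Fibonacci number. The proof rests on an explicit resolution over a quadratic algebra attached to the cluster complex of type $A_2$. Secondly, we show that no symbol is lost if one keeps the divergent logarithm of the limit and imposes five adjacency relations in place of the original two. Finally, we deform the resolution by means of the Drinfeld associator, and deduce that every symbol lifts to a function with the prescribed branch cuts.
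\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Context}

The {\it hexagon bootstrap}~\cite{DDH11} computes the six-particle amplitude of planar $\mathcal N=4$ super Yang--Mills theory by locating it inside a finite-dimensional space of multiple polylogarithms. Such a function of weight $n$ is determined, up to terms involving transcendental constants, by its {\it symbol}~\cite{GSVV10}, a linear combination of words of length $n$ in a finite alphabet. Physics restricts the first letter of these words. It also restricts pairs of adjacent letters, through the {\it extended Steinmann relations}~\cite{CDDHMP19} and the closely related principle of {\it cluster adjacency}~\cite{DFG18}. The resulting spaces are built by computer, one weight at a time, and their dimensions govern how far the method can be pushed. These dimensions are mostly known through finite tables, see~\cite{Cao26,CDDHMP19,DGMW22}.

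The amplitude depends on three cross ratios $u,v,w$. In the {\it double scaling limit}, $w$ tends to $0$ while $u$ and $v$ stay fixed. Up to symmetry, this is the only codimension one boundary of the positive region on which the normalized amplitude is nontrivial. In suitable coordinates the alphabet reduces to
\begin{equation}\label{eq:alphabet}
 x,\quad y,\quad 1-x,\quad 1-y,\quad 1-xy,
\end{equation}
which is that of a cluster algebra of type $A_2$, see~\cite{CP21,DP16}. Chestnov and Papathanasiou~\cite{CP21} found that two extended Steinmann relations survive in this limit. They introduced the corresponding space of functions, and used it to obtain results on the amplitude through eight loops.

Let $\Sy_n$ be their space of symbols of weight $n$, and $\Fu_n$ their space of functions (Definitions~\ref{def:symbols} and~\ref{def:functions} below). For $1\leq n\leq 13$, they obtained the following values of $\dim\Sy_n$~\cite[Table~1]{CP21}:
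\begin{equation}\label{eq:table}
 2,\ 4,\ 9,\ 19,\ 39,\ 78,\ 154,\ 302,\ 591,\ 1157,\ 2269,\ 4460,\ 8788.
\end{equation}
They noted that the count is $2^{n-1}+3^{n-1}$ if the two relations are dropped, and that the numbers~\eqref{eq:table} roughly double at each step. To our knowledge, neither a formula for $\dim\Sy_n$ nor its rate of growth has been established, and it was not known whether every symbol comes from a function in $\Fu_n$.

\subsection{Outline of the results}

We answer these questions. Write $F_1=F_2=1$, $F_3=2,\dots$ for the Fibonacci numbers.

\begin{theo}\label{theo:symbols}
For all $n\geq 0$, and over any field of coefficients,
\[
 \dim \Sy_n = 2^n+F_{n+2}-n-1 .
\]
\end{theo}

The equations defining $\Sy_n$ have integer coefficients. As the answer does not depend on the field, every solution modulo a prime is the reduction of an integer solution.

Our proof starts by restoring $w$ as a sixth letter. The two relations then extend to five relations with a cyclic symmetry, which define a space $\Sy^+_n$ (Definition~\ref{def:plus}). The direct sum of these spaces is dual to a cyclic module over $Q[f]$, where $f$ is a central variable and $Q$ is a quadratic algebra with one generator for each diagonal of a pentagon. We resolve this module by principal right ideals, and then compare it with the original problem.

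\begin{theo}\label{theo:plus}
For all $n\geq0$, we have $\dim \Sy^+_n=2^n+F_{n+2}-1$. Deleting the words that contain $w$ defines a surjection $\Sy_n^+\to\Sy_n$.
\end{theo}

The last term of the resolution is generated by a single syzygy. We show that this syzygy survives when the constants of integration are taken into account. Let $\Ze_m\subset\mathbb R$ be the $\mathbb Q$-span of the multiple zeta values of weight $m$, with $\Ze_0=\mathbb Q$.

\begin{theo}\label{theo:functions}
Every rational element of $\Sy_n$ is the symbol of a function in $\Fu_n$, and
\[
 \dim_{\mathbb Q} \Fu_n=\sum_{j=0}^n \big(2^j+F_{j+2}-j-1\big)\dim_{\mathbb Q}\Ze_{n-j}.
\]
\end{theo}

These results concern the double scaling limit. We do not determine the dimension of the hexagon function space in general kinematics.

\subsection{Organization of the paper}

Section~\ref{sec:symbols} restates the conditions of~\cite{CP21} in terms of algebras and modules. Section~\ref{sec:pentagon} describes the right ideals generated by the generators of $Q$, and Section~\ref{sec:resolution} builds the resolution. Theorems~\ref{theo:symbols} and~\ref{theo:plus} are proved in Section~\ref{sec:comparison}, and Theorem~\ref{theo:functions} in Section~\ref{sec:functions}. Section~\ref{sec:perspectives} lists what remains open. Appendix~\ref{sec:hexagon}, which the proofs do not use, explains where the five relations come from.

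%%%%%%%%%%%%%%%%%%%%%%
\section{Symbols and quadratic algebras}
\label{sec:symbols}
%%%%%%%%%%%%%%%%%%%%%%

Until Section~\ref{sec:functions}, we work over an arbitrary field $k$. Modules are graded right modules, and all generators of our algebras have degree $1$. We write $\Hilb(E)=\sum_n(\dim E_n)q^n$, and $E(-j)$ for $E$ with its degrees raised by $j$. A general reference on quadratic algebras is~\cite{PP05}.

\subsection{The double scaling conditions}

Let $X,Y,A,B,C$ be the basis dual to the five letters~\eqref{eq:alphabet}, in this order. A linear combination of words of length $n$ is then a linear form on the degree $n$ part of the free algebra on $X,Y,A,B,C$. A condition imposed on all pairs of adjacent letters says that this form vanishes on a two-sided ideal. A condition on the first letter says that it vanishes on a right ideal.

The {\it integrability conditions}~\cite[(2.31)]{CP21} correspond to the elements
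\begin{equation}\label{eq:integrability}
\begin{gathered}
{}[X,Y],\qquad [A,Y],\qquad [X,B],\\
[A,B+C],\qquad [A+C,B],\qquad [X-Y,C]-[A,B],
\end{gathered}
\end{equation}
and the {\it extended Steinmann relations}~\cite[(2.32)]{CP21} to the elements
\begin{equation}\label{eq:steinmann}
 AY,\qquad XC+AC+CA+C^2+CB-YC.
\end{equation}
The allowed first entries are $1-xy$ and $x(1-y)$~\cite[(2.30)]{CP21}. Their annihilator is spanned by
\begin{equation}\label{eq:first}
 A,\qquad Y,\qquad X-B.
\end{equation}

\begin{defi}\label{def:symbols}
Let $U$ be the algebra with generators $X,Y,A,B,C$ and relations~\eqref{eq:integrability}. Let $D$ be its quotient by the two-sided ideal generated by~\eqref{eq:steinmann}. Let $N$ be the quotient of $D$ by the right ideal generated by~\eqref{eq:first}, and let $\nu\in N$ be the class of $1$. The space of {\it double scaling symbols} of weight $n$ is the dual space $\Sy_n:=N_n^*$.
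\end{defi}

\subsection{A pentagonal presentation}

The algebra $U$ is the enveloping algebra of the Lie algebra of pure sphere braids on five strands, and it has a well-known cyclic presentation, see~\cite{Iha91}. Taking indices in $\mathbb Z/5\mathbb Z$, put
\[
 t_0=C,\quad t_1=A+B+C,\quad t_2=A,\quad t_3=Y,\quad t_4=Y-X-A.
\]
This change of basis is invertible, with $B=t_1-t_2-t_0$ and $X=t_3-t_2-t_4$. We also put
\[
 h:=t_0-t_1-t_4=X-Y-B.
\]

\begin{prop}\label{prop:presentation}
The algebra $U$ is presented by the relations
\begin{equation}\label{eq:U}
 [t_i,t_{i+1}]=0\quad\text{for all } i,\qquad\qquad \sum_i\,[t_i,t_{i+2}]=0.
\end{equation}
The algebra $D$ is obtained by adding $t_2t_3=0$ and $t_0t_1=t_0t_4$. Moreover, $N=D/(t_2D+t_3D+hD)$.
\end{prop}

\begin{proof}
In the free algebra, we have
\begin{gather*}
{}[A,Y]=[t_2,t_3],\qquad [X,Y]=[t_3,t_4]-[t_2,t_3],\qquad [A,B+C]=-[t_1,t_2],\\
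[A+C,B]=[t_0,t_1]-[t_1,t_2],\qquad [X-Y,C]-[A,B]=[t_1,t_2]-[t_4,t_0].
\end{gather*}
These five elements span the same space as the $[t_i,t_{i+1}]$. Modulo this space, $[X,B]=-\sum_i[t_i,t_{i+2}]$. The elements~\eqref{eq:steinmann} are $t_2t_3$ and $t_0t_1-t_4t_0$, and the elements~\eqref{eq:first} are $t_2$, $t_3$ and $h+t_3$.
\end{proof}

\subsection{The sixth letter}

Adjoin to $D$ a central variable $f$, dual to the letter $w$. In $D[f]$, define
\[
 s_1=t_1-f,\qquad s_4=t_4-f,\qquad s_i=t_i\quad(i=0,2,3),
\]
so that $h=s_0-s_1-s_4-2f$. The defining relations of $D[f]$ have the same form in the $s_i$ as in the $t_i$. Consider the three elements
\[
 z_1=s_0s_1=s_0s_4,\qquad z_2=s_1s_2,\qquad z_3=s_3s_4.
\]

\begin{defi}\label{def:plus}
Let $d_i=s_{i+2}-s_{i-2}$. The {\it pentagon algebra} $Q$ has generators $s_0,\dots,s_4$ and relations
\[
 s_is_{i+1}=s_{i+1}s_i=0\quad\text{for all } i,\qquad\qquad \sum_i s_id_i=0.
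\]
Since $\sum_is_id_i=\sum_i[s_i,s_{i+2}]$, the algebra $Q[f]$ is the quotient of $D[f]$ by the two-sided ideal generated by $z_1,z_2,z_3$. We define
\[
 M:=Q[f]\big/\big(s_2Q[f]+s_3Q[f]+hQ[f]\big),\qquad \Sy_n^+:=M_n^*.
\]
\end{defi}

One can label the diagonals of a pentagon by the $s_i$ so that $s_i$ crosses $s_{i\pm1}$. The monomial relations of $Q$ are then the non-edges of the cluster complex of type $A_2$, and the last relation is a sum over its edges.

The homomorphism $D\to Q[f]$ induces a map $N\to M$. Its transpose $\Sy_n^+\to\Sy_n$ deletes the words that contain $w$.

%%%%%%%%%%%%%%%%%%%%%%
\section{Right ideals of the pentagon algebra}
\label{sec:pentagon}
%%%%%%%%%%%%%%%%%%%%%%

Put $J_i=s_{i-1}Q+s_{i+1}Q$, so that $s_iJ_i=0$. The rotation $s_i\mapsto s_{i+1}$ is an automorphism of $Q$.

\begin{lemm}\label{lem:syzygy}
Let $a_0,\dots,a_4\in Q_n$. Then $\sum_is_ia_i=0$ if and only if there is $p\in Q_{n-1}$ such that $a_i-d_ip\in J_i$ for all $i$.
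\end{lemm}

\begin{proof}
Let $R\subset Q_1\otimes Q_1$ be the space of relations. As for any quadratic algebra, the kernel of the product $Q_1\otimes Q\to Q$ is the image of $R\otimes Q$. Here $R$ is spanned by the tensors $s_i\otimes s_{i\pm1}$ and $\sum_i s_i\otimes d_i$.
\end{proof}

\begin{prop}\label{prop:ideals}
The following hold in $Q$.
\begin{enumerate}
\item If $d_ip\in J_i$ for some $i$, then $p=0$.
\item We have $s_ia=0$ if and only if $a\in J_i$.
\item The sum of any four of the five right ideals $s_iQ$ is direct.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that all elements are homogeneous, and we prove (1) by induction on the degree $n$ of $p$. By Lemma~\ref{lem:syzygy}, the induction hypothesis has the following consequence:
\begin{itemize}
\item[$(*)$] if $\sum_is_ia_i=0$, where the $a_i$ have degree at most $n$ and one of them is zero, then $a_i\in J_i$ for all $i$.
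\end{itemize}
By rotation, it is enough to consider $p\in Q_n$ with $d_0p\in J_0$. This means that $s_2p-s_3p+s_1a+s_4b=0$ for some $a,b\in Q_n$. By $(*)$,
\[
 p\in J_2\cap J_3=(s_1Q+s_3Q)\cap(s_2Q+s_4Q).
\]
If $n=0$, this forces $p=0$. Otherwise, write $p=s_1a_1+s_3a_3=s_2a_2+s_4a_4$. A second application of $(*)$ gives $a_i\in J_i$ for $1\le i\le4$, so that $p=0$.

This proves (1). Hence $(*)$ holds in all degrees, which gives (2) and (3).
\end{proof}

\begin{coro}\label{coro:hilbQ}
Let $\Delta=(1-2q)(1-q-q^2)$. Then
\[
 \Hilb(Q)=\frac{1+2q}{\Delta},\qquad \Hilb(s_iQ)=\frac{q}{\Delta}.
\]
\end{coro}

\begin{proof}
Call these series $H$ and $L$. Parts (2) and (3) of the proposition give $L=q(H-2L)$. By Lemma~\ref{lem:syzygy} and parts (1) and (2), the map $p\mapsto(s_id_ip)_i$ fits into an exact sequence
\[
 0\lra Q(-2)\lra \bigoplus_i s_iQ\lra Q\lra k\lra0 .
\]
Thus $H-1=5L-q^2H$. It remains to solve these two equations, using $(1+q^2)(1+2q)-5q=\Delta$.
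\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{A resolution of the module $M$}
\label{sec:resolution}
%%%%%%%%%%%%%%%%%%%%%%

\begin{defi}
Let
\[
 \mathcal C_0=Q[f],\qquad \mathcal C_1=s_2Q[f]\oplus s_3Q[f]\oplus Q[f](-1),\qquad \mathcal C_2=s_0Q[f](-2).
\]
We define maps of $Q[f]$-modules $\varphi:\mathcal C_1\to\mathcal C_0$ and $\psi:\mathcal C_2\to\mathcal C_1$ by
\[
 \varphi(a,b,c)=a+b+hc,\qquad
 \psi(p)=\big(s_2(d_2+2f)p,\ s_3(d_3-2f)p,\ d_0p\big).
\]
\end{defi}

\begin{theo}\label{theo:resolution}
The sequence
\[
 0\lra\mathcal C_2\stackrel{\psi}{\lra}\mathcal C_1\stackrel{\varphi}{\lra}\mathcal C_0\lra M\lra0
\]
is exact.
\end{theo}

\begin{proof}
The cokernel of $\varphi$ is $M$ by definition. Recall that
\[
 d_0=s_2-s_3,\qquad d_1=s_3-s_4,\qquad d_4=s_1-s_2 .
\]
If $p\in s_0Q[f]$, then $s_1p=s_4p=0$, and therefore
\[
 (s_0-s_1-s_4)d_0p=(s_0d_0+s_1s_3-s_4s_2)p=(s_0d_0+s_1d_1+s_4d_4)p .
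\]
The terms involving $f$ cancel in $\varphi\psi(p)$, so $\varphi\psi(p)=\sum_is_id_ip=0$.

The complex $\mathcal C$ consists of free $k[f]$-modules, so $H_j(\mathcal C)/fH_j(\mathcal C)$ embeds into $H_j(\mathcal C/f\mathcal C)$. As degrees are bounded below, it suffices to prove exactness at $\mathcal C_1$ and $\mathcal C_2$ after setting $f=0$. We do so for the rest of the proof.

The map $\psi$ is injective by Proposition~\ref{prop:ideals}(1). Now suppose that
\[
 a+b+s_0c-s_1c-s_4c=0,\qquad a\in s_2Q,\quad b\in s_3Q .
\]
Lemma~\ref{lem:syzygy} provides $p\in Q$ such that $a=s_2d_2p$, $b=s_3d_3p$, and
\[
 c-d_0p\in J_0,\qquad c+d_1p\in J_1,\qquad c+d_4p\in J_4 .
\]
Write $c=d_0p+c_1+c_4$ with $c_1\in s_1Q$ and $c_4\in s_4Q$. The last two conditions become
\[
 c_1+(c_4-s_4p)\in s_0Q+s_2Q,\qquad (c_1+s_1p)+c_4\in s_0Q+s_3Q .
\]
By Proposition~\ref{prop:ideals}(3), the four summands on the left-hand sides vanish. Hence $c=d_0p$ and $s_1p=s_4p=0$. Parts (2) and (3) now give $p\in J_1\cap J_4=s_0Q$. So $(a,b,c)=\psi(p)$.
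\end{proof}

\begin{coro}\label{coro:hilbM}
We have $\dim M_n=2^n+F_{n+2}-1$.
\end{coro}

\begin{proof}
By Theorem~\ref{theo:resolution} and Corollary~\ref{coro:hilbQ},
\begin{align*}
 \Hilb(M)&=\frac{(1-q)(1+2q)-2q+q^3}{(1-q)\Delta}\\
 &=\frac1{1-2q}+\frac{1+q}{1-q-q^2}-\frac1{1-q}.\qedhere
\end{align*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%
\section{Removing the sixth letter}
\label{sec:comparison}
%%%%%%%%%%%%%%%%%%%%%%

In passing from $N$ to $M$ we imposed three new relations, at every position in a word. We now show that they cause no collapse in $N$.

\subsection{Propagation of the three relations}

Put $g=s_1-s_2$, and let $\ia$ be the left ideal of $D[f]$ generated by $s_0$, $s_3$ and $g$. The next lemma reflects the classical fibration that forgets one of five points on the sphere.

\begin{lemm}\label{lem:fiber}
The ideal $\ia$ is two-sided.
\end{lemm}

\begin{proof}
The algebra is generated by $s_0,s_3,g$ together with $s_1,s_4,f$. By~\eqref{eq:U}, $s_1$ commutes with $s_0$ and $g$, and $s_4$ commutes with $s_0$ and $s_3$. The two remaining commutators are
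\[
 [s_1,s_3]=[g,s_3],\qquad [s_4,g]=[s_0,g]+[s_3,g]+[s_0,s_3],
\]
and they lie in $\ia$.
\end{proof}

\begin{lemm}\label{lem:propagation}
Let $E$ be a $D[f]$-module generated by a homogeneous vector $e$ such that $ez_1=ez_2=ez_3=0$. Assume moreover that
\[
 es_1=es_4=0\qquad\text{or}\qquad es_2=es_3=eh=0 .
\]
Then $Ez_1=Ez_2=Ez_3=0$.
\end{lemm}

\begin{proof}
By Lemma~\ref{lem:fiber}, $E/E\ia$ is a module. On it, $s_0$ and $s_3$ act by zero, and $s_1$ acts as $s_2$. Under either assumption, the class $\bar e$ of $e$ satisfies $\bar es_1=0$, and $\bar es_4$ is $0$ or $-2\bar ef$. Therefore
\begin{equation}\label{eq:span}
 E=e\,k[f]+Es_0+Es_3+Eg .
\end{equation}
We show by induction on $n$ that all three $z_j$ annihilate $E_n$. They annihilate $e\,k[f]$. In $D[f]$, we have
\begin{align*}
 s_0z_1&=z_1s_0, & s_3z_1&=z_3s_0, & gz_1&=z_1s_1-z_2s_0,\\
 s_0z_2&=z_1s_2, & s_3z_2&=0, & gz_2&=z_2g .
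\end{align*}
So~\eqref{eq:span} and the induction hypothesis give $E_nz_1=E_nz_2=0$. The automorphism $s_i\mapsto s_{-i}$, $f\mapsto f$ of $D[f]$ preserves the assumptions, fixes $z_1$, and exchanges $z_2$ with $z_3$. The mirror argument thus gives $E_nz_3=0$.
\end{proof}

\subsection{An endomorphism of a submodule}

Let $I=\nu t_0D\subset N$. The variable $f$ turns out to act on $I$ already.

\begin{prop}\label{prop:rho}
We have $\Hilb(N/I)=1/(1-q)$. Moreover, there is a $D$-linear map $\rho:I\to I$ such that $\rho(\nu t_0)=\nu t_0t_1$.
\end{prop}

\begin{proof}
We build a model of $N$ in which both statements can be read off. Let
\[
 P=D[f]\big/\big(s_1D[f]+s_4D[f]\big),
\]
with its generator $e$ placed in degree $1$. We have $ef^nt_1=ef^nt_4=ef^{n+1}$, so $e$ generates $P$ over $D$. Each $z_j$ can be written with $s_1$ or $s_4$ as its first factor, so $ez_j=0$. Lemma~\ref{lem:propagation} then gives
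\begin{equation}\label{eq:central}
 mt_0t_1=mt_0f\qquad\text{for all } m\in P .
\end{equation}
Define elements of $P$ by $\alpha_0=0$, $\beta_0=e$, and
\begin{align}
 \alpha_{n+1}&=\beta_nt_3-\alpha_nt_4, \label{eq:alpha}\\
 \beta_{n+1}&=\alpha_{n+1}+ef^n(t_2-t_3)+\alpha_n(t_0-t_1)+\beta_n(t_1-t_2), \label{eq:beta}\\
 \gamma_n&=\beta_nt_0-2ef^{n+1}. \notag
\end{align}
Since $t_3$ and $t_4$ commute, we have $\alpha_n\in Pt_3$ for all $n$, and so $\alpha_nt_2=0$. Let $\Gamma\subset P$ be the $D$-submodule generated by the $\gamma_n$. By~\eqref{eq:central}, we have $\gamma_nf=\gamma_nt_1$. Thus $\Gamma$ is stable under $f$.

Let $N'$ be the direct sum of $P/\Gamma$ and of a space with basis $\nu_0,\nu_1,\dots$, where $\nu_n$ has degree $n$. Extend the action of the generators from $P/\Gamma$ to $N'$ by
\begin{equation}\label{eq:action}
\begin{gathered}
 \nu_nt_0=ef^n,\qquad \nu_nt_1=\nu_{n+1},\qquad \nu_nt_2=0,\\
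 \nu_nt_3=\alpha_n,\qquad \nu_nt_4=\beta_n-\nu_{n+1}.
\end{gathered}
\end{equation}
We check that the relations of Proposition~\ref{prop:presentation} annihilate $\nu_n$.
\begin{itemize}
\item For $[t_0,t_1]$, $[t_1,t_2]$, $t_2t_3$ and $t_0(t_1-t_4)$, this is immediate.
\item We have $\nu_nt_3t_2=\alpha_nt_2=0$.
\item The condition $\nu_n[t_3,t_4]=0$ is~\eqref{eq:alpha}.
\item The condition $\nu_n\sum_i[t_i,t_{i+2}]=0$ is~\eqref{eq:beta}.
\item We have $\nu_n[t_4,t_0]=\gamma_n$, which is zero in $P/\Gamma$.
\end{itemize}
So $N'$ is a $D$-module. It is generated by $\nu_0$, which is annihilated by $t_2$, $t_3$ and $h$. This gives a surjection $N\to N'$ sending $\nu$ to $\nu_0$.

In the other direction, $ef^na\mapsto \nu t_0t_1^na$ (for $a\in D$) defines a $D$-linear map $\theta:P\to N$, because $t_0t_1^n(t_1-t_4)=0$ in $D$. We have $\nu t_1^nt_0=\theta(ef^n)$ and $\nu t_1^nt_2=0$. We claim that
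\[
 \theta(\alpha_n)=\nu t_1^nt_3,\qquad \theta(\beta_n)=\nu t_1^n(t_1+t_4).
\]
For $n=0$, this says that $\nu t_3=\nu h=0$. Applying the relations $[t_3,t_4]$ and $\sum_i[t_i,t_{i+2}]$ to $\nu t_1^n$ shows that the right-hand sides obey the images of~\eqref{eq:alpha} and~\eqref{eq:beta} under $\theta$, which proves the claim. It follows that $\theta(\gamma_n)=0$, and that $\theta$ together with $\nu_n\mapsto\nu t_1^n$ is compatible with~\eqref{eq:action}. We obtain a $D$-linear map $N'\to N$ sending $\nu_0$ to $\nu$.

Hence $N\simeq N'$, and $I$ corresponds to $P/\Gamma$. The $\nu_n$ give a basis of $N/I$, and we take for $\rho$ the action of $f$.
\end{proof}

\subsection{The dimension formula}

\begin{proof}[Proof of Theorems~\ref{theo:symbols} and~\ref{theo:plus}]
Let $M'$ be the quotient of $N[f]$ by the $D[f]$-submodule generated by $\nu z_1$. Since $\nu s_2=\nu s_3=0$, we also have $\nu z_2=\nu z_3=0$. By Lemma~\ref{lem:propagation}, the three $z_j$ annihilate all of $M'$. So $M'$ is the quotient of $N[f]$ by the action of the two-sided ideal that they generate. In other words, $M'=M$.

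On the other hand, $\nu z_1=\nu t_0(t_1-f)=(\rho-f)(\nu t_0)$, so that
\[
 M=N[f]\big/(f-\rho)I[f].
\]
The operator $f-\rho$ raises the degree in $f$ of any nonzero element of $I[f]$ by exactly one. It is therefore injective, and its image meets $N$ trivially. Thus $N\to M$ is injective, and $\Sy_n^+\to\Sy_n$ is surjective. Moreover, by Proposition~\ref{prop:rho},
\[
 \Hilb(M)=\frac{\Hilb(N)-q\Hilb(I)}{1-q}=\Hilb(N)+\frac{q}{(1-q)^2}.
\]
So $\dim N_n=\dim M_n-n$, and Corollary~\ref{coro:hilbM} completes the proof.
\end{proof}

\begin{rema}
The formula reproduces the thirteen numbers in~\eqref{eq:table}. The next three are $17356$, $34349$ and $68103$.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%
\section{From symbols to functions}
\label{sec:functions}
%%%%%%%%%%%%%%%%%%%%%%

From now on $k=\mathbb Q$. For a graded space $E$, we write $\widehat E=\prod_n\mathbb R\otimes E_n$. The {\it leading term} of a series is its nonzero component of lowest degree.

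\subsection{The associator}

Let $a,b$ be noncommuting variables, and consider the equation $dK=K\,(a\dlog x+b\dlog(1-x))$ on the interval $(0,1)$. The solution asymptotic to $x^a$ at $0$ is asymptotic to $\Phi(a,b)(1-x)^b$ at $1$. The series $\Phi(a,b)=1+\zeta(2)[a,b]+\cdots$ is the {\it Drinfeld associator}. Its coefficients of degree $m$ lie in $\Ze_m$~\cite{LM96}. We use the following properties~\cite{Dri91}, written for connections acting on the right.
\begin{itemize}
\item $\log\Phi$ is a Lie series without linear term, and $\Phi(b,a)=\Phi(a,b)^{-1}$. In particular $\Phi(a,0)=1$, and adding a central element to $a$ or $b$ does not change $\Phi(a,b)$.
\item If $a+b+c$ commutes with $a$, $b$ and $c$, then
\begin{equation}\label{eq:hexagon}
 \Phi(a,b)\,e^{\pm i\pi b}\,\Phi(b,c)=e^{\pm i\pi(b+c)}\,\Phi(a,c)\,e^{\mp i\pi c}.
\end{equation}
\item If $a_0,\dots,a_4$ satisfy the relations~\eqref{eq:U}, then
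\begin{equation}\label{eq:pentagon}
 \Phi(a_0,a_2)\Phi(a_1,a_3)\Phi(a_2,a_4)\Phi(a_3,a_0)\Phi(a_4,a_1)=1 .
\end{equation}
\end{itemize}

\subsection{The space of functions}

On the square $0<x,y<1$, let $G$ be the $\widehat U$-valued solution of $dG=G\omega$ asymptotic to $x^Xy^Y$ at the origin, where
\begin{multline*}
 \omega=X\dlog x+Y\dlog y+A\dlog(1-x)\\+B\dlog(1-y)+C\dlog(1-xy).
\end{multline*}
The polylogarithms of weight $n$ in the alphabet~\eqref{eq:alphabet}, with multiple zeta values as constants, are the functions $\lambda(G)$. Here $\lambda:U\to\mathbb R$ is linear, vanishes in degrees above $n$, and maps $U_j$ to $\Ze_{n-j}$ for $j\leq n$. By the linear independence of iterated integrals, the values of $G$ span $\widehat U$ modulo terms of degree above $n$. So the function determines $\lambda$, and its symbol is the restriction of $\lambda$ to $U_n$. See~\cite{Bro09,Che77} for these facts.

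The coefficients of the five logarithmic forms in $d\lambda(G)$ are $\lambda(GX),\dots,\lambda(GC)$. Iterating gives the functions $\lambda(Ga)$ for $a\in U$. In~\cite{CP21}, the extended Steinmann relations and the branch cut conditions~\cite[(2.38)]{CP21} are imposed on all of them.

\begin{defi}\label{def:functions}
The space $\Fu_n$ consists of the polylogarithms $\lambda(G)$ of weight $n$ such that, for all $a\in U$, we have $\lambda(Gra)=0$ for both elements $r$ in~\eqref{eq:steinmann}, and
\[
 \lim_{y\to0}\lambda(GYa)=\lim_{x\to1}\lambda(GAa)=\lim_{x\to0}\lambda\big(G(X-B)a\big)=0 .
\]
\end{defi}

\begin{lemm}\label{lem:cuts}
We have $\lambda(G)\in\Fu_n$ if and only if $\lambda$ factors through $D$ and vanishes on the right ideal of $\widehat D$ generated by
\[
 \Phi(X,A)A,\qquad Y,\qquad X-B .
\]
\end{lemm}

\begin{proof}
By the spanning property of $G$, the conditions $\lambda(Gra)=0$ say that $\lambda$ factors through $D$. Near the edges $y=0$, $x=1$ and $x=0$, and up to terms tending to zero, $G$ is respectively equal to
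\[
 y^YG_1(x),\qquad \Phi(X,A)(1-x)^AG_2(y),\qquad x^XG_3(y).
\]
Here $G_1$, $G_2$, $G_3$ are invertible series in the pairs $(X,A)$, $(Y,B+C)$, $(Y,B)$, so they commute with $Y$, $A$, $X$ respectively. A polynomial in a divergent logarithm tends to zero only if it vanishes identically. Hence the first two limits vanish for all $a$ exactly when $\lambda$ vanishes on $Y\widehat U$ and on $\Phi(X,A)A\widehat U$.

For the third limit, put $b=X-B$. Since $X$ commutes with $Y$ and $B$, we can write $x^XG_3=g_0+Yg_1+bg_2$, where $g_0$ is an invertible series in $X$. Then
\[
 x^XG_3\,b=Yg_1b+b\,(g_0+g_2b),
\]
and $g_0+g_2b$ is invertible. Given the first condition, the third one thus says that $\lambda$ vanishes on $b\widehat U$.
\end{proof}

\subsection{Deforming the resolution}

In $Q$, put
\[
 \xi=s_3-s_2-s_4,\qquad \eta=s_0-s_1-s_4 .
\]
The images of $X$ and $h$ in $Q[f]$ are $\xi-f$ and $\eta-2f$. So the ideal of Lemma~\ref{lem:cuts} is sent into the image of the map
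\[
 \tilde\varphi:\widehat{\mathcal C}_1\lra\widehat{\mathcal C}_0,\qquad
 \tilde\varphi(a,b,c)=\Phi(\xi,s_2)a+b+hc .
\]

\begin{prop}\label{prop:lift}
Every nonzero homogeneous element of $\ker\varphi$ is the leading term of an element of $\ker\tilde\varphi$.
\end{prop}

\begin{proof}
Put $\delta=s_0-2f$. By Theorem~\ref{theo:resolution}, $\ker\varphi$ is generated by
\[
 \psi(s_0)=(-s_2s_0\delta,\ s_3s_0\delta,\ d_0s_0),
\]
so it is enough to lift this element. Let $S(a)=\sin(\pi a)/\pi$, and consider
\[
 m=\Phi(s_3,s_0)s_0,\qquad p=-S(\xi)\Phi(\xi,s_4)m,\qquad p'=-S(\xi)\Phi(\xi,s_0)s_0 .
\]
We compute $p\delta$ in two ways.

First, $s_2+\xi+s_4=s_3$ commutes with $s_2$, $\xi$ and $s_4$. Also $s_4m=0$, because $s_4$ commutes with $s_3$ and $s_0$, and $s_4s_0=0$. Multiply~\eqref{eq:hexagon} for the triple $(s_2,\xi,s_4)$ by $m$ on the right, and subtract the equations obtained for the two signs. This gives
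\[
 \Phi(s_2,\xi)S(\xi)\Phi(\xi,s_4)m=S(s_3-s_2)\Phi(s_2,s_4)m .
\]
We have $S(s_3-s_2)=S(s_3)-S(s_2)$ since $s_2s_3=s_3s_2=0$, and $s_3$ commutes with $\Phi(\xi,s_2)$. Therefore
\begin{equation}\label{eq:p1}
 p=\Phi(\xi,s_2)\,p_2-p_3,
\end{equation}
where $p_2\in s_2\widehat Q$ and $p_3\in s_3\widehat Q$ have leading terms $s_2s_0$ and $s_3s_0$.

Second, the tuple $(s_3,\xi,\eta,s_0,s_4)$ satisfies~\eqref{eq:U}. Indeed $[\xi,\eta]=0$ because $X$ commutes with $h=X-Y-B$, the other consecutive terms visibly commute, and
\[
 [s_3,\eta]+[\xi,s_0]+[\eta,s_4]+[s_0,s_3]+[s_4,\xi]=\sum_i[s_i,s_{i+2}]=0 .
\]
So~\eqref{eq:pentagon} gives $\Phi(\xi,s_4)\Phi(s_3,s_0)=\Phi(s_3,\eta)\Phi(\xi,s_0)\Phi(\eta,s_4)$. We have $\Phi(\eta,s_4)s_0=s_0$, since $s_0$ commutes with $\eta$ and $s_4s_0=0$. As $\xi$ commutes with $s_3$ and $\eta$, it follows that
\[
 p=\Phi(s_3,\eta)p'=\Phi(s_3,h)p' .
\]
Next, $h$ commutes with $\xi$ and $s_0$, and $hs_0=s_0\delta$. Hence $hp'=p'\delta$. Writing $\Phi(s_3,h)=1+s_3a+hb$, we obtain
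\begin{equation}\label{eq:p2}
 p\delta=\Phi(s_3,h)hp'=s_3ahp'+h(1+bh)p' .
\end{equation}
By~\eqref{eq:p1} and~\eqref{eq:p2}, the element
\[
 \big(-p_2\delta,\ \ p_3\delta+s_3ahp',\ \ (1+bh)p'\big)
\]
lies in $\ker\tilde\varphi$. Its leading term is $\psi(s_0)$, because that of $p'$ is $-\xi s_0=d_0s_0$.
\end{proof}

What remains is the usual argument that a deformation is flat when all syzygies lift. We need to keep track of the coefficients.

\begin{proof}[Proof of Theorem~\ref{theo:functions}]
Call a continuous linear map $\widehat E\to\widehat{E'}$ {\it pure} if it sends each $E_j$ into $\prod_{l\geq j}\Ze_{l-j}\otimes E'_l$. Since $\Ze_j\Ze_l\subset\Ze_{j+l}$, pure maps are closed under composition. A pure map whose degree-preserving part is bijective has a pure inverse, given by a geometric series. The map $\tilde\varphi$ is pure, and its degree-preserving part is $\varphi$.

Choose graded complements $\mathcal C_1=\ker\varphi\oplus V$ and $\mathcal C_0=\im\varphi\oplus W$, and identify $W$ with $M$. Then
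\[
 \Theta:\widehat V\oplus\widehat W\lra\widehat{\mathcal C}_0,\qquad \Theta(a,b)=\tilde\varphi(a)+b,
\]
is pure and has a pure inverse. By Proposition~\ref{prop:lift} and successive approximation, $\widehat{\mathcal C}_1=\ker\tilde\varphi+\widehat V$. Hence $\im\tilde\varphi=\Theta(\widehat V)$.

Let $\sigma\in\Sy_n$. By Theorem~\ref{theo:plus}, it comes from a linear form $\sigma^+$ on $M_n=W_n$. Let $\lambda$ be the composite
\[
 U\lra\widehat{\mathcal C}_0\stackrel{\Theta^{-1}}{\lra}\widehat V\oplus\widehat W\lra\mathbb R\otimes W_n\stackrel{\sigma^+}{\lra}\mathbb R .
\]
By purity, $\lambda(G)$ is a polylogarithm of weight $n$, and its symbol is $\sigma$. The last three maps together annihilate $\im\tilde\varphi$, so $\lambda(G)\in\Fu_n$ by Lemma~\ref{lem:cuts}.

To compute the dimension, filter $\Fu_n$ by the highest degree $j$ in which $\lambda$ is nonzero. The leading terms of the three elements in Lemma~\ref{lem:cuts} are the elements~\eqref{eq:first}. So restriction to $U_j$ embeds the $j$th graded piece into $\Ze_{n-j}\otimes\Sy_j$. This embedding is onto, because every element of $\Sy_j$ lifts to $\Fu_j$ and $\Ze_{n-j}\Fu_j\subset\Fu_n$.
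\end{proof}

\begin{rema}
The conjectured generating series of the numbers $\dim\Ze_m$ is $1/(1-q^2-q^3)$. With these values, Theorem~\ref{theo:functions} gives
\[
 5,\ 12,\ 26,\ 56,\ 116,\ 236,\ 474,\ 943,\ 1867,\ 3686,\ 7270
\]
in weights $2$ to $12$, in agreement with~\cite[Table~2]{CP21}. In weight $13$ it gives $14341$, whereas that table lists $14295$. The symbol counts do agree in weight $13$. Both the explicit functions and the list of multiple zeta values in~\cite{CP21} stop at weight $12$, and we have not traced the origin of this difference.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%
\section{Perspectives}
\label{sec:perspectives}
%%%%%%%%%%%%%%%%%%%%%%

\subsection{Redundant functions}

Chestnov and Papathanasiou observed that their space contains functions that occur neither in the amplitude nor in its derivatives, and asked how to eliminate them. A natural attempt is to use the adjacency relations that involve $\log w$. Theorem~\ref{theo:plus} and the proof of Theorem~\ref{theo:functions} show that the five relations of $Q$ eliminate nothing, so other constraints are needed.

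\subsection{General kinematics and form factors}

The hexagon symbols of~\cite{CDDHMP19} are dual to a cyclic module over a quadratic algebra with nine generators. The form factor symbols of~\cite{DGMW22} have a similar description, with six generators and additional cubic relations. We do not know the Hilbert series of either module.

\appendix

%%%%%%%%%%%%%%%%%%%%%%
\section{From the hexagon to the pentagon}
\label{sec:hexagon}
%%%%%%%%%%%%%%%%%%%%%%

Six-particle kinematics can be parametrized by six points on the projective line~\cite{GSVV10}. Label them $a,b,1,2,3,4$ in cyclic order, and write $(ij)$ for the difference of two points. Up to signs, the cross ratios are
\[
 u=\frac{(34)(b1)}{(14)(b3)},\qquad v=\frac{(12)(a4)}{(14)(a2)},\qquad w=\frac{(ab)(23)}{(a2)(b3)} .
\]
Let $\tau_{ij}$ be the linear form that gives the exponent of $(ij)$ in a letter. Cluster adjacency~\cite{DFG18} asks that $\tau_{ij}\tau_{lm}=0$ whenever the chords $ij$ and $lm$ of the hexagon cross.

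The double scaling limit merges the neighbouring points $a$ and $b$. In the coordinates of~\cite{CP21}, where $u=x(1-y)/(1-xy)$ and $v=1/(1-xy)$, a comparison of exponents gives $f=\tau_{ab}$ and
\[
 s_0=\tau_{14},\quad s_1=\tau_{a2}+\tau_{b2},\quad s_2=\tau_{13},\quad s_3=\tau_{24},\quad s_4=\tau_{a3}+\tau_{b3}.
\]
Each $s_is_{i+1}$ is a sum of products of crossing chords, which accounts for the five monomial relations of $Q$. The combinations $s_2s_3$ and $s_0(s_1-s_4)$ do not involve $f$ when written in the $t_i$. They are the two relations~\eqref{eq:steinmann}.

\end{document}
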